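\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
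\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coh}{coh}
\newcommand{\tiltalg}{\mathrm{Tilt}_{\mathrm{alg}}(\cC)}
\newcommand{\stabo}{\Stab^\circ(\cC)}

\title{Contractible stability spaces of tame type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Qiu and Woolf showed that a component of a stability space is contractible if each of its hearts has finitely many tilts, all of them algebraic. We extend their theorem to `tame' components. Here a heart may have infinitely many tilts, and these need not be algebraic, provided that the non-algebraic ones resemble coherent sheaves on a rational curve. The criterion applies to arbitrary triangulated categories and involves no Calabi--Yau, hereditary or Hom-finiteness assumption. As an application, the principal component of the stability space of the trivial extension of any Euclidean quiver is contractible.

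\vskip .3cm
\noindent\emph{Key words:} Stability conditions, tilting, torsion structures, symmetric algebras
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Stability conditions}
Bridgeland \cite{Br} attached to each triangulated category $\cC$ a complex manifold $\Stab(\cC)$ of stability conditions. These manifolds were long expected to be contractible. They can in fact be disconnected \cite{No}, and examples with non-trivial higher homotopy groups are reported in the introduction of \cite{FLL}. One therefore wants conditions on a component which force it to be contractible.

A bounded t-structure is \emph{algebraic} if its heart is a length category with finitely many simple objects. Qiu and Woolf \cite[Theorem A]{QW} proved that a component is contractible if it has \emph{finite type}, meaning that its hearts have finitely many tilts and that all of these are algebraic. Later work explained this hypothesis. For finite-dimensional algebras it amounts to silting-discreteness \cite{PSZ,AMY}, and for a full component it is equivalent to discreteness of all phase distributions \cite{BPPW1}. It already fails for the Kronecker quiver. Beyond finite type, contractibility has been obtained from explicit descriptions of particular stability spaces, as in \cite{Ok,DK,HKK}. There is also a recent criterion for K3 categories, based on the geometry of the period domain \cite{FLL}.

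We give a criterion which, like that of \cite{QW}, refers only to tilting, but which admits non-algebraic hearts. Roughly, a t-structure is \emph{curve-like} if its heart has the following features of coherent sheaves on a weighted projective line. There is a rank function vanishing exactly on the objects of finite length. Objects of positive rank have infinite support. Finally, the only linear relations among the simple objects are those saying that different points have the same class $\delta$, up to scale. An algebraic t-structure is \emph{tame} if each of its tilts is algebraic or curve-like, and comparable curve-like tilts have the same $\delta$. See Definitions \ref{def curve} and \ref{def tame} for the precise statements. As in \cite{QW}, let $\tiltalg$ be the poset of algebraic t-structures, with the order generated by tilting.

\begin{theoremalpha}[Theorem \ref{main}]\label{thmA}
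Suppose that every t-structure in some component of $\tiltalg$ is tame. Then the stability conditions with these t-structures lie in a single component of $\Stab(\cC)$, and this component is contractible.
\end{theoremalpha}

The theorem of Qiu and Woolf is the case in which there are no curve-like tilts.

In finite type one can move a t-structure $\cD$ towards a fixed $\cU\subseteq\cD$ by repeatedly replacing it with the join $\pi\cD$ of $\cU$ and $\cD[1]$. This greedy procedure, and the associated removal of vertices with contractible links, come from Garside theory \cite{Be}; for categorical versions see \cite{QW,PSZ,HW}. It breaks down when $\pi\cD$ is curve-like. We show that the breakdown is caused by finitely many points of the curve, which generate a subcategory that we call the \emph{core}. Tilting in the core is compatible with every other available tilt, and the number of such steps needed to remove the obstruction is unaffected by tilts outside the core. This number serves as a Morse function. Its finiteness propagates from one t-structure to its neighbours, which is why no homological hypothesis on $\cC$ is needed.

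\subsection{Symmetric algebras}
The finite-type examples include the representation-finite symmetric algebras, and the Brauer graph algebras with no even cycle and at most one odd cycle; see \cite{PSZ}. Theorem \ref{thmA} reaches the next case.

\begin{theoremalpha}[Theorem \ref{triv ext}]\label{thmB}
Let $Q$ be an acyclic quiver of type $\widetilde A$, $\widetilde D$ or $\widetilde E$, and let $\Lambda$ be the trivial extension of its path algebra over an algebraically closed field. Then every algebraic t-structure on $D^b(\Lambda)$ is tame. Hence each component of $\Stab(D^b(\Lambda))$ containing a stability condition with algebraic heart is contractible.
\end{theoremalpha}

None of these components has finite type, and we have not found their contractibility in the literature. Up to derived equivalence the algebras include the zigzag algebras of bipartite Euclidean diagrams, and the multiplicity-free Brauer graph algebras with a single cycle, of even length.

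Theorem \ref{thmA} is only a sufficient condition. It does not cover wild hearts, or hearts built from several curves with independent point classes. Both theorems concern individual components; we do not prove that the whole stability space is connected.

\section{Preliminaries}

Throughout, $\cC$ is an essentially small triangulated category admitting an algebraic t-structure. Thus its Grothendieck group $K$ is free of finite rank. We put $K_\R=K\otimes\R$ and $V=\Hom(K,\R)$. Objects $c,c'$ are \emph{orthogonal} if $\Hom^\bullet(c,c')=0=\Hom^\bullet(c',c)$. A \emph{brick} is an object whose endomorphisms form a division ring. `Almost all' means all but finitely many.

\subsection{t-structures and tilting}
All t-structures are bounded, and we identify each with its aisle $\cD=\cD^{\leq0}$. We write $\cD^\perp=\cD^{\geq1}$, and $\cD^0$ for the heart. The \emph{right tilts} of $\cD$ are the t-structures $\cE$ with $\cD[1]\subseteq\cE\subseteq\cD$. They correspond to the torsion structures
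\[
(\cT,\cF)=(\cD^0\cap\cE,\ \cD^0\cap\cE^\perp)
\]
on $\cD^0$, and $(\cF[1],\cT)$ is then a torsion structure on $\cE^0$; see \cite[\S2.3]{QW}. In particular each simple object of $\cE^0$ lies in $\cT$ or in $\cF[1]$. The left tilts of $\cD$ are the shifts $\cE[-1]$ of its right tilts.

For algebraic $\cD$ let $g_\cD$ be the sum of the simple objects of $\cD^0$, and let $\ell_\cD\in V$ be the length function. For any t-structure $\cE$,
\begin{equation}\label{comparison}
\cD\subseteq\cE\iff g_\cD\in\cE,\qquad \cE\subseteq\cD\iff g_\cD[-1]\in\cE^\perp .
\end{equation}
Hence $\cD[j]\subseteq\cE\subseteq\cD[-j]$ for large $j$.

A torsion class $\cT$ in an algebraic heart is \emph{generated} by an object $t$ if it is the smallest torsion class containing $t$. Its objects are then filtered by quotients of $t$. These quotients have finitely many classes, so $\cT$ spans a rational polyhedral cone in $K_\R$. By \eqref{comparison}, the torsion class of an algebraic right tilt $\cE$ is generated by the sum of those simple objects of $\cE^0$ which it contains.

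\subsection{Stability conditions}
We write $\sigma=(Z,\cP)$ for a locally-finite stability condition. The subcategories $\cP(>c)$ and $\cP(\geq c)$ are t-structures. If one of the former is algebraic then $\sigma$ has the support property, namely $\|[e]\|\leq C|Z(e)|$ for some $C$ and all semistable $e$. We use two standard consequences of the deformation theorem \cite{Br,Ba}. Firstly, a lift of a path of central charges can be continued for as long as the constant $C$ remains bounded. Secondly, $\cP(>0)$ and $\cP(\geq0)$ are constant along any path on which $\im Z$ is constant.

Let $\cD$ be algebraic and $x\in V$. Denote by $\sigma_x$ the stability condition with $\cP(-\frac12,\frac12]=\cD^0$ and $Z=\ell_\cD+ix$, and put
\[
\cT_x=\cD^0\cap\cP(>0),\qquad \cW_x=\cP(0),\qquad \cF_x=\cD^0\cap\cP(<0).
\]
An object of $\cD^0$ lies in $\cT_x$ when $x>0$ on its non-zero quotients, and in $\cF_x$ when $x<0$ on its non-zero subobjects. The category $\cW_x$ consists of the $x$-semistable objects in the sense of King.

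We say $x$ \emph{separates} a torsion structure $(\cT,\cF)$ if $x\geq0$ on $\cT$ and $x\leq0$ on $\cF$. Equivalently $x\geq0$ on the heart of the right tilt $\cE$, so that $x$ lies in its heart cone \cite{BPPW2}. In this case $\cT_x\subseteq\cT$, the pair $(\cT\cap\cW_x,\cF\cap\cW_x)$ is a torsion structure on $\cW_x$, and the corresponding tilt of $\cW_x$ is $\{e\in\cE^0 : x(e)=0\}$.

The next lemma is well known in various forms.

\begin{lemma}\label{chains}
Let $\cD$ be algebraic, and let $\cE$ be its right tilt at $(\cT,\cF)$.
\begin{enumerate}
\item Suppose simple tilts of algebraic t-structures on $\cC$ are always algebraic. If $\cE$ is not algebraic then each of $\cT$ and $\cF$ contains bricks with infinitely many different classes.
\item If $\cD^0$ has only finitely many bricks then $\cE$ is algebraic.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\cE_0=\cD$. Suppose $\cE_i$ is algebraic and $\cE\subsetneq\cE_i\subseteq\cD$. The non-zero torsion-free class $\cE_i^0\cap\cE^\perp$ contains a simple object $s_i$ of $\cE_i^0$, which is a brick in $\cF$. Let $\cE_{i+1}\supseteq\cE$ be the right tilt of $\cE_i$ with torsion-free class $\langle s_i\rangle$. If $\cE_{i+1}$ is algebraic then its length function is negative on $s_i$ and positive on all later $s_j$. So the classes of the $s_i$ are distinct. This proves (1) for $\cF$, and the statement for $\cT$ is dual.

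For (2) it suffices to show that each $\cE_{i+1}$ is algebraic. Choose $x$ vanishing on $s_i$ and positive on the other simple objects of $\cE_i^0$. Then $\cE_{i+1}$ is the right tilt of $\cD$ with torsion class $\cT_x$, so it is the t-structure $\cP(>0)$ of $\sigma_x$. Since $\sigma_x$ has finitely many phases modulo $\Z$, this is algebraic by \cite[Lemma 3.1]{QW}.
\end{proof}

\subsection{Simplicial complexes}
For a set $S$ of t-structures let $X(S)$ be the simplicial complex whose simplices are the chains $\cD_0\subsetneq\cdots\subsetneq\cD_r$ in $S$ with $\cD_r\subseteq\cD_0[-1]$. If $S$ consists of right tilts of one t-structure then $X(S)$ is the order complex of $S$.

We use Quillen's Theorem A \cite{Qu}, and the fact that deleting a vertex with contractible link does not change the homotopy type of a complex. We also need the following form of the nerve theorem.

\begin{theorem}[{\cite[Theorem A.3.1]{Lu}}]\label{nerve}
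Let $i\mapsto O_i$ be an order-preserving map from a poset $I$ to the contractible open subsets of a space $O$. Suppose the poset $\{i : p\in O_i\}$ is contractible for each $p\in O$. Then $O$ is weakly equivalent to the classifying space of $I$.
\end{theorem}

\section{Curve-like t-structures}

\subsection{Definitions}
Let $\cE$ be a t-structure. Join two simple objects of $\cE^0$ when they are not orthogonal. A \emph{block} of $\cE$ is the triangulated subcategory generated by a connected component of the resulting graph. Distinct blocks are orthogonal. Their direct sum, which we denote by $\cN(\cE)$, consists of the objects whose cohomology has finite length. An indecomposable object of $\cN(\cE)$ lies in a single block. By connectedness, a block of another t-structure which is contained in $\cN(\cE)$ also lies in a single block.

If $\cB$ is a sum of blocks then $\cE^0\cap\cB$ is a Serre subcategory of $\cE^0$. Therefore $\cE$, and each of its tilts, restricts to a t-structure on $\cB$.

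\begin{definition}\label{def curve}
A non-algebraic t-structure $\cE$ is \emph{curve-like} if the following hold.
\begin{enumerate}
\item[(C1)] There is $\theta\in V$ which is non-negative on $\cE^0$, and which vanishes on an object of $\cE^0$ exactly when that object has finite length.
\item[(C2)] Each object of infinite length in $\cE^0$ has non-zero morphisms to or from simple objects in infinitely many blocks.
\item[(C3)] The simple objects in each block have linearly independent classes. Moreover, there is a primitive $\delta\in K$ such that the subspaces of $K_\R/\R\delta$ spanned by the different blocks are linearly independent.
\end{enumerate}
\end{definition}

Since $K$ has finite rank, a non-algebraic heart contains an object of infinite length. So a curve-like t-structure has infinitely many blocks. By (C3) almost all of them contain just one simple object, whose class is a non-zero multiple of $\delta$. We call these simple objects \emph{points}. It follows that $\delta$ is determined up to sign, and that $\theta(\delta)=0$.

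\begin{definition}\label{def tame}
An algebraic t-structure is \emph{tame} if each of its right tilts is algebraic or curve-like, and any two curve-like right tilts $\cE'\subseteq\cE$ have the same class $\pm\delta$.
\end{definition}

The class $\delta$ may vary from one heart to another, and incomparable tilts of one heart may have different classes. We need this freedom in \S\ref{sec triv}.

\begin{example}
The algebraic hearts in $D^b(\mathbb{P}^1)$ are either semisimple or equivalent to representations of the Kronecker quiver. Up to shift, their non-algebraic tilts are the tilts of $\coh\mathbb{P}^1$ at sets of skyscraper sheaves. These are curve-like, with $\theta$ the rank and $\delta=[\cO_p]$. Hence all the algebraic t-structures are tame.

The curve is allowed to be reducible, and the blocks to have infinite type. In this respect Definition \ref{def curve} is modelled on Shimpi's classification \cite{Sh} of the tilts of perverse sheaves on a flopping contraction.
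\end{example}

\subsection{Finitely generated tilts}\label{fg}
In this subsection $\cD$ is tame, and $\cE$ is a curve-like right tilt of $\cD$ at $(\cT,\cF)$, where $\cT$ is generated by an object $t$. Each point lies in $\cD^0$ up to shift, so we may fix the sign of $\delta$ by requiring $\ell_\cD(\delta)>0$. A \emph{$\delta$-object} is one whose class is a positive multiple of $\delta$. An \emph{ordinary point} is an object $o\in\cF$ such that $o[1]$ is a point; it is a $\delta$-object. A block $\cB$ is \emph{heavy} if $\cT\cap\cB$ contains a $\delta$-object.

\begin{lemma}\label{structure}
\begin{enumerate}
\item Almost all points have the form $o[1]$ with $o$ ordinary. In particular there are finitely many heavy blocks.
\item If $\Hom^\bullet(c,o)=0$ for almost all ordinary points $o$ then $c\in\cN(\cE)$.
\item The torsion class $\cT$ contains a $\delta$-object.
\item Each $\delta$-object of $\cE^0$ is a direct sum of $\delta$-objects in heavy blocks and of an object whose class is a non-positive multiple of $\delta$. If it also lies in the heart of an algebraic $\cD'$ with $\cE\subseteq\cD'\subseteq\cD$, the last summand is zero.
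\item Each such $\cD'$ has all the ordinary points in its heart.
\item If $\cB$ is heavy then $\cE^0\cap\cB$ contains no object whose class is a negative multiple of $\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $p_1,\ldots,p_m$ be distinct points in $\cT$. Each receives a non-zero morphism from $t$, so there is an epimorphism $t\to\bigoplus p_i$ in $\cE^0$. Its kernel lies in $\cD$, so it is also an epimorphism in $\cD^0$. Hence $m\leq\ell_\cD(t)$.

(2) Suppose $e\in\cE^0$ receives non-zero morphisms from $o_1[1],\ldots,o_m[1]$, where the $o_i$ are distinct ordinary points. Then $\bigoplus o_i$ embeds in $H^{-1}_\cD(e)$, so $m$ is bounded. By (C2) and (1), an object of infinite length therefore maps onto $o[1]$ for infinitely many ordinary $o$.

The objects satisfying the hypothesis of (2) form a triangulated subcategory containing $\cN(\cE)$. If it were larger, then by truncating we could find in it an object whose highest $\cE$-cohomology has infinite length. This contradicts the previous paragraph.

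(3) We first show that $\theta$ is not identically zero on $\cT$. Otherwise $\theta\leq0$ on $\cD^0$, and $\theta$ vanishes on every subobject in $\cD^0$ of an ordinary point $o$. A simple subobject lies in $\cF$, hence in $\cN(\cE)$ by (C1), and hence in the block of $o$. This gives infinitely many simple objects of $\cD^0$, a contradiction.

So some $e\in\cT$ has infinite length in $\cE^0$. For each $m$ there is an epimorphism $e\to\bigoplus_{i=1}^m o_i[1]$ in $\cE^0$. Its kernel lies in $\cT$, and has class $[e]+m'\delta$ with $m'\geq m$. Thus $\delta$ lies in the closure of the cone spanned by $\cT$. This cone is rational polyhedral, and (3) follows.

(5) The function $\ell_{\cD'}$ is positive on non-zero objects of $\cT$, so $\ell_{\cD'}(\delta)>0$ by (3). As $o[1]$ is simple in $\cE^0$, one of $o$ and $o[1]$ lies in $\cD'^0$. It must be $o$.

(6) This is immediate from the linear independence of the simple objects of $\cB$.

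(4) Let $\cB$ be a block which is not heavy. Let $\cT_1\subseteq\cT$ be the torsion class generated by the sum $u$ of the simple objects of $\cE^0\cap\cB$ lying in $\cT$, and let $\cE_1\subseteq\cE$ be the corresponding tilt. Suppose $\cE_1$ is curve-like. By tameness it has the same $\delta$, so $\cT_1$ contains a $\delta$-object $q$ by (3). As $\theta(q)=0$ we have $q\in\cN(\cE)$. Each non-zero summand of $q$ receives a non-zero morphism from $u$, so $q\in\cB$. This contradicts the choice of $\cB$.

Hence $\cE_1$ is algebraic. Its length function is positive on the summands of $u$ and negative on non-zero objects of $\cF$. It is therefore positive on all simple objects of $\cE^0\cap\cB$ and negative on $\delta$. So $\cE^0\cap\cB$ contains no $\delta$-object.

Now any $\delta$-object of $\cE^0$ lies in $\cN(\cE)$ by (C1). By (C3) the class of each of its block components is a multiple of $\delta$. We have just seen that the positive multiples occur only in heavy blocks. If the object lies in $\cD'^0$ then so do its components, and each non-zero component is a $\delta$-object because $\ell_{\cD'}(\delta)>0$.
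\end{proof}

\section{A combinatorial model}

In this section and the next, $\cA$ is a component of $\tiltalg$ consisting of tame t-structures. It contains every algebraic tilt, and in particular every shift, of each of its members. Let $\stabo$ be the set of stability conditions with $\cP(>c)\in\cA$ for all but countably many $c\in\R$.

\begin{lemma}\label{rotation}
Suppose $\cP(>c)$ is a tilt of a member of $\cA$ for all $c$ in a non-empty open interval. Then $\sigma\in\stabo$. Moreover, $\stabo$ is open and closed in $\Stab(\cC)$.
\end{lemma}
\begin{proof}
Suppose $\cP(>c)$ is curve-like. The function $x=\im(e^{-i\pi c}Z)$ is non-negative on its heart. By (C2) an object of infinite length has subobjects or quotients which are sums of arbitrarily many points. On each point $x\geq|x(\delta)|$, so $x(\delta)=0$. Since $Z$ does not vanish on a point, $\pi c$ is an argument of a non-zero element of $Z(K)$. There are only countably many such $c$.

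Hence $\cP(>c_0)\in\cA$ for some $c_0$. All the $\cP(>c)$ with $|c-c_0|\leq1$ are tilts of this t-structure, and repeating the argument proves the first claim. For the second, let $\cP(>c_0)\in\cA$, and let $(Z',\cP')$ be at distance less than $\frac14$ from $\sigma$. Then $\cP'(>c)$ is a tilt of $\cP(>c_0)$ whenever $\frac14<c-c_0<\frac34$, so the first claim applies.
\end{proof}

In particular $\stabo$ contains each $\sigma$ with $\cP(>0)\in\cA$. For $\cD\in\cA$ and $t,f\in\cD^0$ put
\begin{align*}
O(\cD;t,f)&=\{\sigma : g_\cD\in\cP(-1,1),\ t\in\cP(>0),\ f\in\cP(<0)\},\\
S(\cD;t,f)&=\{\cE\in\cA : \cD[1]\subseteq\cE\subseteq\cD,\ t\in\cE,\ f\in\cE^\perp\},\\
C(\cD;t,f)&=\{x\in V : t\in\cT_x,\ f\in\cF_x\}.
\end{align*}
The condition on $g_\cD$ says that $\cD[1]\subseteq\cP(>0)$ and $\cP(\geq0)\subseteq\cD$. The first set is open, and lies in $\stabo$ by Lemma \ref{rotation}. The third is convex. The next proof varies the real part of the charge linearly; compare \cite{Li}.

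\begin{lemma}\label{retract}
The space $O(\cD;t,f)$ deformation retracts onto $\{\sigma_x : x\in C(\cD;t,f)\}$. So it is contractible whenever $C(\cD;t,f)\neq\emptyset$.
\end{lemma}
\begin{proof}
Let $\sigma\in O(\cD;t,f)$, and put $x=\im Z$ and $\ell=\ell_\cD$. We lift the path
\[
Z_s=(1-s)\re Z+s\ell+ix\qquad(0\leq s\leq1).
\]
A lift exists for small $s$. Along any lift $\cP(>0)$ and $\cP(\geq0)$ are constant, so it remains in $O(\cD;t,f)$.

Choose $0<\epsilon<\frac12$ with $\cD^0\subseteq\cP(-1+\epsilon,1-\epsilon)$, and put $\kappa=\cot\pi\epsilon$. Let $e\in\cP(0,1]$ be $Z_s$-semistable. There is a short exact sequence $0\to a[1]\to e\to b\to0$ in $\cP(0,1]$ with $a,b\in\cD^0$. Semistability gives
\[
\re Z_s(b)\leq|Z_s(e)|\quad\text{and}\quad -\re Z_s(a[1])\leq|Z_s(e)|.
\]
Since $b\in\cP(0,1-\epsilon)$ and $a[1]\in\cP(\epsilon,1]$, we also have $\re Z(b)\geq-\kappa x(e)$ and $\re Z(a[1])\leq\kappa x(e)$. Therefore
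\[
s\left(\ell(a)+\ell(b)\right)\leq2(1+\kappa)|Z_s(e)|.
\]
So the constant in the support property is bounded away from $s=0$, and the whole path lifts. The lifts depend continuously on $\sigma$, because the projection to the charge is a local homeomorphism of Hausdorff spaces.

The function $x$ separates the torsion structure defining $\cP(>0)$, and is positive on its non-zero torsion objects. So the torsion class is $\cT_x$, and the lift ends at $\sigma_x$. Finally $\sigma_x\in O(\cD;t,f)$ exactly when $x\in C(\cD;t,f)$.
\end{proof}

\begin{proposition}\label{model}
There are weak equivalences $\stabo\simeq X(\cA)$ and $O(\cD;t,f)\simeq X(S(\cD;t,f))$.
\end{proposition}
\begin{proof}
Write $O$ and $S$ for the space and the set in either statement. Let $I$ be the poset of pairs $\cE\subseteq\cE'$ in $S$ with $\cE'\subseteq\cE[-1]$, ordered by inclusion of intervals. Put
\[
O[\cE,\cE']=\{\sigma : \cE\subseteq\cP(>0),\ \cP(\geq0)\subseteq\cE'\}\subseteq O.
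\]
This equals $O(\cE';u,0)$, where $u$ generates the torsion class $\cE'^0\cap\cE$. It is contractible by Lemma \ref{retract}, since $\ell_{\cE'}\in C(\cE';u,0)$.

Let $\sigma\in O$. For all small $c>0$ outside a countable set, the pair $(\cP(>c),\cP(>-c))$ lies in $I$ and its open set contains $\sigma$. By \eqref{comparison}, any other pair with this property lies above this one once $c$ is small enough. So these pairs form a cofiltered poset, and Theorem \ref{nerve} gives $O\simeq I$.

Send each simplex of $X(S)$ to the pair of its extreme vertices. The simplices mapping into $I_{\leq(\cE,\cE')}$ form the order complex of the interval from $\cE$ to $\cE'$ in $S$, which is a cone. Hence $X(S)\simeq I$ by Quillen's Theorem A.
\end{proof}

\section{Tame components}

\subsection{Cores}
Fix $\cU\in\cA$ and let $R=\{\cD\in\cA : \cU\subseteq\cD\}$. For $\cD\in R$ let $\cT(\cD)$ be the torsion class generated by $H^0_\cD(g_\cU)$. The associated torsion-free class is
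\[
\cF(\cD)=\cD^0\cap\cU^\perp .
\]
The right tilt $\pi\cD$ at this torsion structure is the smallest t-structure containing $\cU$ and $\cD[1]$. In particular $\pi$ preserves inclusions.

We say $\cD$ is \emph{obstructed} if $\pi\cD$ is curve-like. Then \S\ref{fg} applies, and we define the \emph{core} $\cK(\cD)$ to be the sum of the heavy blocks of $\pi\cD$. It is non-zero by Lemma \ref{structure}(3) and (4). When $\pi\cD$ is algebraic we put $\cK(\cD)=0$.

\begin{definition}
Let $\cD$ be obstructed. A \emph{descendant} of $\cD$ is an algebraic $\cD'$ with $\pi\cD\subseteq\cD'\subseteq\cD$; equivalently, a right tilt of $\cD$ lying in $R$. It is \emph{idle} if it has the same restriction to $\cK(\cD)$ as $\cD$, and \emph{full} if it has the same restriction to $\cK(\cD)$ as $\pi\cD$.
\end{definition}

\begin{lemma}\label{full}
Let $\cD'$ be a descendant of an obstructed $\cD$. Then the full descendants of $\cD$ contained in $\cD'$ form a contractible, and in particular non-empty, poset.
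\end{lemma}
\begin{proof}
Put $\cE=\pi\cD$ and $t=H^0_\cD(g_\cU)$. Let $f_1[1]$ be the sum of the simple objects of $\cD'^0$ lying in $\cD^0[1]$. Let $f_2[1]$ be the sum of the simple objects of $\cE^0\cap\cK(\cD)$ lying in $\cD^0[1]$. By \eqref{comparison} the poset in question is $S(\cD;t,f_1\oplus f_2)$. By Lemma \ref{retract} and Proposition \ref{model} it suffices to find an element of $C(\cD;t,f_1\oplus f_2)$.

Scale $\ell_{\cD'}$ to a function $x'$ with $x'(\delta)=1$. On the span of each heavy block choose a linear function which is positive on its simple objects, scaled to take the value $1$ on $\delta$. By (C3) there is $y\in V$ which agrees with these functions on the heavy blocks, and with $x'$ on all other blocks. We claim that $y+s\theta$ works for large $s$. Only finitely many classes of quotients and subobjects need to be checked.

A non-zero quotient $q$ of $t$ lies in $\cT(\cD)\subseteq\cE^0\cap\cD'^0$. Either $\theta(q)>0$, or $q\in\cN(\cE)$ and $y$ is positive on each of its non-zero block components.

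A non-zero subobject $a$ of $f_1$ or $f_2$ lies in $\cF(\cD)$. Either $\theta(a)<0$, or $a\in\cN(\cE)$. In the latter case $y$ is negative on its non-zero components in heavy blocks. A subobject of $f_2$ has no other components. The other components of a subobject of $f_1$ lie in $\cD'^0[-1]$, where $x'$ is negative. This proves the claim.
\end{proof}

The next result says that tilts outside the core do not affect it.

\begin{proposition}\label{cores}
Let $\cD''\subseteq\cD'$ be descendants of an obstructed $\cD$. Then
\[
\cK(\cD'')\subseteq\cK(\cD')\subseteq\cK(\cD).
\]
If $\cD'$ and $\cD''$ have the same restriction to $\cK(\cD)$ then $\cK(\cD'')=\cK(\cD')$.
\end{proposition}
\begin{proof}
Put $\cE=\pi\cD$, $\cE'=\pi\cD'$ and $\cK=\cK(\cD)$. From $\cE'\subseteq\cE\subseteq\cD'$ we obtain $\cT(\cD')\subseteq\cE^0$. Hence, by Lemma \ref{structure}(4) and (5),
\begin{itemize}
\item every $\delta$-object of $\cT(\cD')$ lies in $\cK$;
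\item every ordinary point of $\cE$ lies in $\cD'^0\cap\cU^\perp=\cF(\cD')$.
\end{itemize}

\emph{Step 1: $\cD'$ is obstructed if and only if $\cT(\cD')$ contains a $\delta$-object.} If $\cE'$ is algebraic then its length function is negative on the ordinary points of $\cE$, and so on $\delta$. Thus $\cT(\cD')$ has no $\delta$-object. If $\cE'$ is curve-like then $\cE'\subseteq\cE$ are curve-like right tilts of the tame t-structure $\cD'$. They have the same $\delta$, with the same sign because $\ell_{\cD'}(\delta)>0$. Lemma \ref{structure}(3) then provides a $\delta$-object.

\emph{Step 2: $\cK(\cD')\subseteq\cK$.} We may assume $\cD'$ is obstructed. Let $o$ be an ordinary point of $\cE$. Then $o[1]\in\cE'^0$, and its class is a negative multiple of $\delta$. By (C1) it lies in a block of $\cE'$, and by Lemma \ref{structure}(6) this block is not heavy. So each heavy block $\cB'$ of $\cE'$ is orthogonal to all ordinary points of $\cE$. By Lemma \ref{structure}(2) it lies in a block of $\cE$. That block is heavy, because $\cB'$ contains a $\delta$-object of $\cT(\cD')$.

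\emph{Step 3: $\cT(\cD')\cap\cK$ depends only on the restriction of $\cD'$ to $\cK$.} Let $q\in\cD'^0\cap\cK$, and let $q'\subseteq q_1\subseteq q$ be its torsion parts for the right tilts $\cE'$ and $\cE$ of $\cD'$. Since $\cE$ restricts to $\cK$ we have $q_1\in\cK$. The objects $q'$, $q_1$ and $q_1/q'$ all lie in $\cE^0$, so $q'$ is a subobject of $q_1$ in $\cE^0$. Hence $q'$ and $q/q'$ lie in $\cK$. It follows that $q\in\cT(\cD')$ if and only if $q$ has no non-zero morphism to an object of $\cD'^0\cap\cK\cap\cU^\perp$.

\emph{Step 4: if $\cD'$ is idle then $\cK(\cD')=\cK$.} By Step 3 we have $\cT(\cD')\cap\cK=\cT(\cD)\cap\cK$, so $\cD'$ is obstructed by Step 1. Let $o'$ be an ordinary point of $\cE'$. We saw in Step 2 that each ordinary point of $\cE$ lies in a block of $\cE'$. Those in the block of $o'$ are iterated self-extensions of $o'$. No two such objects are orthogonal, so there is at most one. By Lemma \ref{structure}(2), $o'$ therefore lies in a block of $\cE$.

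This block is not heavy. Otherwise $o'\in\cD'^0\cap\cK\cap\cU^\perp=\cF(\cD)\cap\cK$, and $o'[1]$ would contradict Lemma \ref{structure}(6). Thus each heavy block $\cB$ of $\cE$ is orthogonal to all ordinary points of $\cE'$, and so lies in a block of $\cE'$. The latter is heavy, since $\cB$ contains a $\delta$-object of $\cT(\cD')$. Together with Step 2 this gives $\cK(\cD')=\cK$.

\emph{Step 5.} If $\cD'$ is obstructed then $\cD''$ is a descendant of $\cD'$, and the remaining claims follow from Steps 2 and 4 applied to this pair. Otherwise $\ell_{\cE'}$ is negative on $\delta$, and positive on the non-zero objects of $\cT(\cD'')\subseteq\cE'^0$. By Step 1, $\cD''$ is then unobstructed too, and both cores vanish.
\end{proof}

\subsection{Heights}
Starting from $\cD\in R$, pass repeatedly to a full descendant until an unobstructed t-structure is reached. The \emph{height} $h(\cD)\in\mathbb{N}\cup\{\infty\}$ is the number of steps taken. Thus $h(\cD)=0$ exactly when $\pi\cD$ is algebraic.

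\begin{lemma}\label{height}
The height does not depend on the choices made. If $\cD'$ is a descendant of an obstructed $\cD$ then
\[
h(\cD')\leq h(\cD)\leq h(\cD')+1 .
\]
\end{lemma}
\begin{proof}
Let $\sim$ be the equivalence relation on $R$ generated by identifying all unobstructed t-structures, and identifying each obstructed one with its idle descendants. By Proposition \ref{cores} the unobstructed t-structures form a single class, and two comparable full descendants of $\cD$ are equivalent. The full descendants form a connected poset by Lemma \ref{full}, so they are all equivalent.

Suppose $\cD'$ is an idle descendant of $\cD$. They have the same core $\cK$, and $\cF(\cD')\cap\cK=\cF(\cD)\cap\cK$. So a full descendant of $\cD$ contained in $\cD'$ is also a full descendant of $\cD'$. Passing to a full descendant is therefore a well-defined operation on equivalence classes. This proves the first claim.

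We prove the first inequality by induction on $k=h(\cD)$, which we may assume finite. We may also assume $\cD'$ is obstructed. Using Lemma \ref{full} twice, choose a full descendant $\cD_1\subseteq\cD'$ of $\cD$, and then a full descendant $\cD_2\subseteq\cD_1$ of $\cD'$. We have $h(\cD_1)=k-1$. If $k=1$ then $h(\cD_2)=0$, by Proposition \ref{cores} applied to these two descendants of $\cD'$. If $k>1$ then $\cD_2$ is a descendant of $\cD_1$, and $h(\cD_2)\leq k-1$ by induction. In either case $h(\cD')=h(\cD_2)+1\leq k$.

For the second inequality choose $\cD_1$ in the same way. Then $h(\cD_1)\leq h(\cD')$, by the first inequality if $\cD'$ is obstructed and by Proposition \ref{cores} if it is not. Hence $h(\cD)=h(\cD_1)+1\leq h(\cD')+1$.
\end{proof}

\subsection{The main theorem}
Filter $R$ by the sets $R_N=\{\cD\in\cA : \cU\subseteq\cD\subseteq\cU[-N]\}$. Fix $N\geq1$, and note that $\pi\cD\subseteq\cU[1-N]$ for $\cD\in R_N$. Put
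\[
Y_k=R_{N-1}\cup\{\cD\in R_N : h(\cD)\leq k\}\quad(k\geq-1),\qquad Y=\bigcup_kY_k .
\]

\begin{proposition}\label{morse}
The inclusion $X(R_{N-1})\hookrightarrow X(Y)$ is a homotopy equivalence.
\end{proposition}
\begin{proof}
By compactness it suffices to show that $X(Y_{k-1})\hookrightarrow X(Y_{k-1}\cup S)$ is a homotopy equivalence for each $k\geq0$ and each finite $S\subseteq Y_k-Y_{k-1}$. By induction on the size of $S$, we need only check that a maximal element $\cD$ of $S$ has contractible link. Let $L$ and $M$ be the sets of vertices of this link lying respectively below and above $\cD$. Since $\cD\notin R_{N-1}$ we have $M\cap R_{N-1}=\emptyset$, and by maximality $M\cap S=\emptyset$. So $h<k$ on $M$.

If $k=0$ then $M$ is empty, and $L$ has the least element $\pi\cD\in R_{N-1}$. So the link is a cone.

Suppose $k>0$ and $\cD^+\in M$. If $\cD^+$ were obstructed then Lemma \ref{height} would give $k=h(\cD)\leq h(\cD^+)<k$. So $\pi\cD^+$ is algebraic, and lies in $R_{N-1}$. Since $\pi\cD\subseteq\pi\cD^+\subsetneq\cD$, it belongs to $L$. Consider the part of the link spanned by $L$ and a finite subset of $M$ in which $\cD^+$ is maximal. In this subcomplex the link of $\cD^+$ is a cone with apex $\pi\cD^+$. So the vertices of the finite subset can be deleted one at a time. It follows that the link of $\cD$ is homotopy equivalent to the order complex of $L$.

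The full descendants of $\cD$ have height $k-1$, so they form a subposet of $L$. By Lemma \ref{full} and Quillen's Theorem A its inclusion in $L$ is a homotopy equivalence. It is contractible by the case $\cD'=\cD$ of the same lemma. Hence the link is contractible.
\end{proof}

\begin{proposition}\label{intervals}
For each $N\geq0$ the component $G_N$ of $\cU$ in $X(R_N)$ is contractible, and its vertices have finite height.
\end{proposition}
\begin{proof}
This is clear for $N=0$, as $R_0=\{\cU\}$ and $\pi\cU=\cU$. Suppose it holds for $N-1$, and let $G$ be the component of $\cU$ in $X(Y)$. By Proposition \ref{morse}, $G$ is contractible and $G\cap X(R_{N-1})=G_{N-1}$. So all vertices of $G$ have finite height.

To see that $G=G_N$ we must show that any obstructed $\cD\in R_N$ adjacent to a vertex $\cD_1$ of $G$ has finite height. There are three cases.
\begin{enumerate}
\item If $\cD_1\subseteq\cD$ then $\cD_1$ is a descendant of $\cD$.
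\item If $\cD\subseteq\cD_1$ and $\cD_1$ is obstructed then $\cD$ is a descendant of $\cD_1$.
\item If $\cD\subseteq\cD_1$ and $\cD_1$ is unobstructed then $\pi\cD_1\in R_{N-1}$ is a vertex of $G$. It is a descendant of $\cD$ because $\pi\cD\subseteq\pi\cD_1\subseteq\cD$.
\end{enumerate}
In each case $h(\cD)<\infty$ by Lemma \ref{height}.
\end{proof}

\begin{theorem}\label{main}
Let $\cA$ be a component of $\tiltalg$ consisting of tame t-structures. Then $\stabo$ is a contractible component of $\Stab(\cC)$.
\end{theorem}
\begin{proof}
The complex $X(\cA)$ is connected. Take a finite connected subcomplex and a vertex $\cD$ of it. For large $j$ all its vertices lie between $\cD[j]$ and $\cD[-j]$. Put $\cU=\cD[j]$. The intermediate shifts join $\cD$ to $\cU$ in $X(R_{2j})$, so the subcomplex lies in $G_{2j}$, which is contractible. Hence $X(\cA)$ is weakly contractible, and by Proposition \ref{model} so is $\stabo$. The latter is a metrisable manifold, and is therefore contractible. It is a component by Lemma \ref{rotation}.
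\end{proof}

\section{Trivial extensions of Euclidean quivers}\label{sec triv}

\subsection{The category}
We work over an algebraically closed field. The trivial extension of a finite-dimensional algebra $B$ is the symmetric algebra $T(B)=B\ltimes B^*$. We say $B$ is \emph{Euclidean} if it is a basic tilted algebra of Euclidean type. Then $D^b(B)\simeq D^b(\coh\XX)$ for a weighted projective line $\XX$ of domestic type \cite{GL}. Let $\tau$ denote the twist by the dualising sheaf of $\XX$. We use the following known results.

\begin{theorem}[{\cite{Ha,ANS,BHS}; see the survey \cite[\S4]{Sk}}]\label{known}
Let $\Lambda=T(B)$ with $B$ Euclidean.
\begin{enumerate}
\item Each basic algebra derived equivalent to $\Lambda$ is again the trivial extension of a Euclidean algebra.
\item The stable module category of $\Lambda$ is the orbit category $D^b(B)/\tau[2]$, with each $B$-module corresponding to itself. In particular its tubes form two families, coming from torsion sheaves in even and in odd degree, which are exchanged by the syzygy functor $\Omega$.
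\item Given either family, one can choose the Euclidean algebra $B$ with $\Lambda\cong T(B)$ so that almost all tubes of that family consist of $B$-modules.
\end{enumerate}
\end{theorem}

Fix such a $\Lambda$, and put $\cC=D^b(\Lambda)$. Algebraic t-structures on $\cC$ correspond to silting complexes, and their simple tilts are algebraic \cite{KY}. Silting complexes over a symmetric algebra are tilting. So each algebraic t-structure is the standard one for an algebra derived equivalent to $\Lambda$.

Choose a family, and choose $B$ as in (3). Let $\iota\colon D^b(\coh\XX)\simeq D^b(B)\to\cC$ be induced by the quotient map $\Lambda\to B$. It is an isomorphism on Grothendieck groups. After a shift, $m_p=\iota\cO_p$ is a module for almost all $p\in\XX$. We consider $m_p$ only for such $p$, and only at points of weight one. These modules are bricks with a common class, and $\Omega^2m_p\cong m_p$. Thus the minimal projective presentation of $m_p$, placed in degrees $-1$ and $0$, is a perfect complex $z_p$ in a triangle
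\begin{equation}\label{presentation}
m_p[1]\to z_p\to m_p\to m_p[2].
\end{equation}

Put $\rho=\chi(z_p,-)\in V$. On a simple module $s$ it takes the value $\dim\Hom(m_p,s)-\dim\Ext^1(m_p,s)$, which equals $-\rk s$ by Theorem \ref{known}(2). So $\rho=-\rk$. The rank is invariant under $\tau[2]$, vanishes on projectives, and can be computed for any module from its image in the orbit category. Choosing the other family replaces $m_p$ by $\Omega m_p$. This exchanges the two terms of $z_p$, and so replaces $\rho$ by $-\rho$.

Each $m_p$ is $\rho$-stable. Indeed, an indecomposable proper submodule is a $B$-module with a non-zero morphism to $\cO_p$. It is too short to be supported at $p$, so it is a vector bundle, and $\rho$ is negative on it.

\begin{lemma}\label{sheaves}
The category $\iota(\coh\XX)$ is the heart of a t-structure on $\cC$, and is equivalent to $\coh\XX$. For $p\in\XX$ let $\cN_p$ be the triangulated subcategory generated by the images of sheaves supported at $p$. Then the $\cN_p$ are mutually orthogonal.
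\end{lemma}
\begin{proof}
Let $a,b$ be sheaves. As $a\otimes^{L}_BB^*\cong\tau a[1]$, there is a triangle $\iota\tau a[1]\to a\otimes^L_B\Lambda\to\iota a\to\iota\tau a[2]$. The restriction map $\Hom^j(\iota a,\iota b)\to\Hom^j(a,b)$ is split by $\iota$. Hence
\[
\Hom^j(\iota a,\iota b)\cong\Ext^j(a,b)\oplus\Hom^{j-2}(\iota\tau a,\iota b)\cong\bigoplus_{r\geq0}\Ext^{j-2r}(\tau^ra,b).
\]
The iteration terminates because the images of all sheaves have module cohomology in a fixed finite range of degrees. This proves the orthogonality. It also shows that $\iota$ preserves $\Hom$ and $\Ext^1$ between sheaves, and creates no negative extensions. The image generates $\cC$, since the simple $\Lambda$-modules are $B$-modules. So it is a heart by \cite[1.3.13--1.3.14]{BBD}.
\end{proof}

\subsection{Tameness}

\begin{lemma}\label{dichotomy}
Let $(\cT,\cF)$ be a torsion structure on $\operatorname{mod}\Lambda$ whose right tilt is not algebraic. Then it is separated by $\rho$ or by $-\rho$.
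\end{lemma}
\begin{proof}
Call an indecomposable module an even or odd \emph{bundle} if it corresponds to a vector bundle in degree $0$ or $-1$ respectively, and let $\mu$ be the slope of that vector bundle. The function $\rho$ is negative on even bundles, positive on odd bundles, and zero on all other indecomposable modules. Since $\rho\neq0$ and $\rho(\Lambda)=0$, there are simple bundles of both parities.

There are finitely many indecomposable vector bundles on $\XX$ up to twisting by a fixed ample line bundle \cite{GL}. So any infinite set of them has unbounded slope. Moreover, by Riemann--Roch and Theorem \ref{known}(2), bundles $a$ and $b$ have $\Hom(a,b)\neq0$ in each of the following cases:
\begin{itemize}
\item they have the same parity and $\mu(b)-\mu(a)$ is large;
\item they have opposite parities and $\mu(a)-\mu(b)$ is large.
\end{itemize}

A brick which corresponds to a torsion sheaf corresponds to a brick in $\coh\XX$. There are finitely many of these at each point, and at almost all points they give only $m_p$ and $\Omega m_p$. So the bricks which are not bundles have finitely many classes. By Lemma \ref{chains}(1) there are sequences of bundles $a_i\in\cT$ and $b_i\in\cF$, each of constant parity and with slopes tending to $+\infty$ or $-\infty$.

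Suppose $\mu(a_i)\to+\infty$. Then $\cF$ contains no bundle of parity opposite to the $a_i$. So the $b_i$ have the same parity as the $a_i$, and $\mu(b_i)\to-\infty$. It follows that $\cT$ contains no bundle of the opposite parity either. This is impossible, as some simple module is such a bundle.

Hence $\mu(a_i)\to-\infty$, and $\cF$ contains no bundle with the parity of the $a_i$. So the $b_i$ have the opposite parity, and $\mu(b_i)\to+\infty$. Then $\cT$ contains no bundle with the parity of the $b_i$. Therefore one of $\pm\rho$ separates.
\end{proof}

\begin{lemma}\label{curve}
If $\rho$ separates $(\cT,\cF)$ then the right tilt $\cE$ is curve-like, with $\delta=[m_p]$.
\end{lemma}
\begin{proof}
Being $\rho$-stable, each $m_p$ lies in $\cT$ or in $\cF$. Suppose $e\in\cE^0$ has $\rho(e)>0$. The groups $\Hom^j(z_p,e)$ vanish for $|j|>1$, so $\Hom(z_p,e)\neq0$. As $\Lambda$ is symmetric, $\Hom(e,z_p)\neq0$ too. From \eqref{presentation} we deduce that
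\begin{equation}\label{support}
\Hom(m_p,e)\neq0\ \text{ if } m_p\in\cT,\qquad \Hom(e,m_p[1])\neq0\ \text{ if } m_p\in\cF .
\end{equation}

Let $\cN$ consist of the objects $c$ with $\Hom^\bullet(c,m_p)=0$ for almost all $p$. We compute $\cN$ in two ways, each time by the truncation argument of Lemma \ref{structure}(2). Firstly, a sheaf of positive rank maps onto almost every $\cO_p$, so Lemma \ref{sheaves} gives $\cN=\bigoplus_{p\in\XX}\cN_p$. Secondly, $\cW_\rho\subseteq\cN$. For a simple object of $\cW_\rho$ has no non-zero morphism to any other, and it corresponds to a torsion sheaf, so its higher extensions with almost all $m_p$ vanish. Now apply \eqref{support} to the tilt with torsion class $\cT_\rho$. For this tilt every $m_p$ is torsion-free, and the objects of the heart with $\rho=0$ form $\cW_\rho[1]$. It follows that $\cW_\rho$ generates $\cN$.

Therefore $\cW_\rho$ is the direct sum of the categories $\cW_\rho\cap\cN_p$, and each of these is a length heart in $\cN_p$. It has finitely many bricks, because they correspond to bricks supported at $p$. By Lemma \ref{chains}(2) all its tilts are algebraic. So
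\[
\{e\in\cE^0 : \rho(e)=0\}=\bigoplus_{p}\,\cE^0\cap\cN_p
\]
is a length category, whose summands are algebraic hearts in the $\cN_p$. For almost all $p$ the only simple object of the summand is $m_p$ or $m_p[1]$. By \eqref{support} the objects with $\rho>0$ have infinite length. Such objects exist, so $\cE$ is not algebraic, and (C1) and (C2) hold with $\theta=\rho$.

The simple sheaves at $p$ are connected by extensions, so $\cN_p$ has no orthogonal decomposition. Thus the $\cN_p$ are exactly the blocks of $\cE$. The simple objects of $\cE^0\cap\cN_p$ form a basis of the Grothendieck group of $\cN_p$, and by Lemma \ref{sheaves} so do the simple sheaves at $p$. The simple sheaves at each point have linearly independent classes with sum $\delta$, and these equalities generate all relations among the classes of simple sheaves \cite{GL}. This is (C3).
\end{proof}

\begin{theorem}\label{triv ext}
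Let $\Lambda$ be the trivial extension of a Euclidean algebra, for example of the path algebra of an acyclic Euclidean quiver. Then every algebraic t-structure on $D^b(\Lambda)$ is tame. Each component of $\Stab(D^b(\Lambda))$ containing a stability condition with algebraic heart is contractible.
\end{theorem}
\begin{proof}
By Theorem \ref{known}(1) it suffices to show that the standard t-structure is tame. By Lemma \ref{dichotomy} each non-algebraic right tilt is separated by one of $\pm\rho$. It is curve-like by Lemma \ref{curve}, applied to the appropriate family, and its class $\delta$ depends only on the sign.

A torsion class separated by $\rho$ contains the simple modules with $\rho>0$ and none of those with $\rho<0$. The reverse holds for $-\rho$. Both kinds of simple module exist, so comparable curve-like tilts have the same sign, and hence the same $\delta$. This proves tameness, and Theorem \ref{main} completes the proof.
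\end{proof}

\end{document}
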